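\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Sw}{\'Swi\k{a}tkowski}

\begin{document}

\title{A short proof of the Ko--Park formulae for graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulae of Ko and Park for the first homology of the $n$-braid group and of the pure 2-braid group of a finite graph. A comparison with a Koszul complex shows that, up to an explicit free summand, the first homology of the $n$-braid group is the cokernel of one map that does not depend on $n$. This cokernel splits along 1-cuts and 2-cuts. For a triconnected graph it is determined by Menger's theorem and the intersection form of a surface. The proof needs no discrete Morse computation, no inductive construction of triconnected graphs, and no appeal to Kuratowski's theorem.
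\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected graph with at least one edge. Its ordered and unordered configuration spaces are
$$C_n\Gamma=\{(x_1,\ldots,x_n)\in\Gamma^n\mid x_1,\ldots,x_n\mbox{ are distinct}\}\quad\mbox{and}\quad UC_n\Gamma=C_n\Gamma/S_n,$$
and their fundamental groups are the \emph{pure graph braid group} $P_n\Gamma$ and the \emph{graph braid group} $B_n\Gamma$. Ko and Park \cite[Theorems 3.16 and 3.25]{KP} proved that
\begin{align*}
H_1(B_n\Gamma)&\cong\Z^{N_1(n,\Gamma)+N_2(\Gamma)+N_3(\Gamma)+\beta_1(\Gamma)}\oplus\Z_2^{N_3'(\Gamma)},\\
H_1(P_2\Gamma)&\cong\Z^{2N_1(2,\Gamma)+2N_2(\Gamma)+2N_3(\Gamma)+2\beta_1(\Gamma)+N_3'(\Gamma)-1},
\end{align*}
where $n\ge2$ in the first formula and $\Gamma$ is not an arc in the second. Here $N_1$ and $N_2$ are explicit sums over 1-cuts and 2-cuts, and $N_3$ and $N_3'$ count the planar and the non-planar triconnected components. The second formula extended results of Barnett and Farber \cite{BF} and settled conjectures of Farber and Hanbury \cite{FH}.

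The proof in \cite{KP} row-reduces the boundary matrix of a discrete Morse complex built from a carefully chosen maximal tree. Harrison, Keating, Robbins and Sawicki \cite{HKRS} gave another proof of the first formula, using a spanning set of cycles and Tutte's wheel theorem. The simplest proof that we know of is due to An, Drummond-Cole and Knudsen \cite[Appendix C]{ADK}, who reprove four key lemmas of \cite{KP} by means of the \Sw\ complex. In each of these proofs, the effect of a cut vertex and the independence of $n$ for biconnected graphs are established separately, and the torsion is traced to $K_5$ and $K_{3,3}$ through Kuratowski's theorem.

In this article, we prove both formulae in full (see Theorems~\ref{thm:B} and \ref{thm:P}). We start from the same chain model as \cite{ADK}, and the savings come from two observations. First, this model lies inside a Koszul complex, and the exact sequence of the pair computes $H_1(B_n\Gamma)$ in terms of the cokernel $Q(\Gamma)$ of an elementary map. This one step supplies generators, a complete set of relations, the term $N_1$ and the whole dependence on $n$. Second, for a triconnected graph the group $Q(\Gamma)$ itself tells us how to order the edges around each vertex. It is then $\Z$ or $\Z_2$ according as the surface built from these orders has genus zero or not. No non-planar graph has to be examined individually.

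Several ideas are borrowed. The plan of cutting $\Gamma$ into triconnected pieces, and of showing that the star classes of such a piece agree up to sign, is that of \cite{KP}. The relation given by a theta subgraph is used in \cite{HKRS, ADK}, and polynomial rings on the components of a graph with vertices removed are used in \cite{ADK, ADK2}. Barnett and Farber \cite{BF} studied $H_1(P_2\Gamma)$ through the cokernel of an intersection form. The group $Q(\Gamma)$ is an alternating analogue of that cokernel, and Lemma~\ref{lem:reduceP} is a reformulation of their exact sequence. The use of Menger's theorem in Lemma~\ref{lem:four} is taken from the proof of the Hanani--Tutte theorem by Fulek, Kyn\v cl and P\'alv\"olgyi \cite{FKP}.

In \S\ref{s:two}, we define $Q(\Gamma)$ and reduce $H_1(B_n\Gamma)$ to it. In \S\ref{s:three}, we compute $Q(\Gamma)$ and obtain the first formula. We then obtain the second by using tensor squares in place of exterior squares.

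\section{Configuration spaces and Koszul complexes}\label{s:two}

We fix notation in \S\ref{ss:Q} and recall the chain model in \S\ref{ss:model}. The reduction to $Q(\Gamma)$ is carried out in \S\ref{ss:reduce}.

\subsection{Cycles restricted to vertices}\label{ss:Q}

Multiple edges are allowed, but we subdivide so that $\Gamma$ has no loops. A \emph{circuit} is an embedded circle. Let $E$ be the set of edges, $E(v)$ the set of edges at a vertex $v$, and $X_v$ the set of components of the space $\Gamma-\{v\}$. Put $\nu(v)=|E(v)|$ and $\mu(v)=|X_v|$.

Let $U_v\subset\Z^{E(v)}$ be the group of vectors with coefficient sum zero. It is generated by the differences $a-b$ of edges at $v$. We regard an element $z$ of $H=H_1(\Gamma)$ as a flow, and define $z_v\in U_v$ by letting $z_v(a)$ be the amount that leaves $v$ along $a$. Consider the maps
$$f:\bigoplus_vU_v\to\Z^E\qquad\mbox{and}\qquad f_v:U_v\to\Z^{X_v},$$
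where $f$ is the inclusion on each summand and $f_v$ sends an edge to the component that contains its interior. Since $\Gamma$ is connected, the image of each of these maps is the group of all vectors with coefficient sum zero. The assignment $z\mapsto(z_v)_v$ identifies $H$ with $\ker f$. Moreover
$$W_v:=\{z_v\mid z\in H\}=\ker f_v .$$
Indeed, no net flow enters a component of $\Gamma-\{v\}$. Conversely, $\ker f_v$ is generated by differences of two edges in the same component, and two such edges lie on a circuit. In particular $W_v$ has rank $\nu(v)-\mu(v)$.

Define
$$\rho:\Lambda^2H\to\bigoplus_v\Lambda^2W_v,\qquad\rho(z\wedge z')=(z_v\wedge z'_v)_v,\qquad Q(\Gamma)=\coker\rho .$$
A vertex of valency $\le2$ has $\Lambda^2W_v=0$, so $Q(\Gamma)$ is unchanged by subdivision. It vanishes for an edge and for a circle.

\begin{exa}\label{ex:theta}
If $\Theta_m$ consists of $m$ edges joining two vertices $x$ and $y$, then $Q(\Theta_m)\cong\Z^{\binom{m-1}2}$.
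\end{exa}

Indeed, $H\cong\Z^{m-1}$ maps isomorphically onto each of $W_x$ and $W_y$. So $\rho$ is the diagonal map $\Lambda^2H\to\Lambda^2H\oplus\Lambda^2H$.

\subsection{The chain model}\label{ss:model}

Fix $n\ge2$. For a nonempty finite set $X$, let $\Z[X]_j$ be the group of homogeneous polynomials of degree $j$ in the variables $X$, so that $\Z[X]_1=\Z^X$. A homomorphism $g:A\to\Z^X$ from a free abelian group of finite rank has a \emph{Koszul complex} $K(g)$, given by $K_i(g)=\Z[X]_{n-i}\otimes\Lambda^iA$ and
$$\partial(r\otimes u_1\wedge\cdots\wedge u_i)=\sum_j(-1)^{j-1}\,r\,g(u_j)\otimes u_1\wedge\cdots\wedge\widehat{u_j}\wedge\cdots\wedge u_i .$$

\begin{lem}{\rm [Koszul Homology]}\label{lem:koszul}
Suppose that $\im g$ is the group of vectors with coefficient sum zero, and let $x_0\in X$. For $0\le i\le n$, the map $\xi\mapsto x_0^{n-i}\otimes\xi$ induces an isomorphism $\Lambda^i\ker g\cong H_i(K(g))$.
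\end{lem}

\begin{proof}
Write $A=\ker g\oplus A'$, where $A'$ has a basis that is mapped to the elements $x-x_0$ with $x\ne x_0$. Together with $x_0$, these elements freely generate the ring $\Z[X]$. So $\Z[X]\otimes\Lambda A'$ is the standard Koszul resolution of $\Z[x_0]$. Tensor it with $\Lambda\ker g$, on which the differential is zero, and take the part of total degree $n$.
\end{proof}

The following is the only fact about $UC_n\Gamma$ that we use. The complex $S$ in it is the $n$-particle part of the \emph{reduced \Sw\ complex}.

\begin{thm}{\rm (\Sw\ \cite{Sw}; An, Drummond-Cole and Knudsen \cite[Theorem 4.5 and Proposition 4.9]{ADK})}\label{thm:model}
Let $S\subset K(f)$ be the subcomplex spanned by the elements $r\otimes u_1\wedge\cdots\wedge u_i$ such that $u_j\in U_{v_j}$ for distinct vertices $v_1,\ldots,v_i$. Then $H_*(UC_n\Gamma)\cong H_*(S)$.
\end{thm}

\subsection{Removing the braid index}\label{ss:reduce}

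For a vertex $v$ with $\nu=\nu(v)$ and $\mu=\mu(v)$, put
$$N(n,\Gamma,v)=\binom{n+\mu-2}{n-1}(\nu-2)-\binom{n+\mu-2}{n}-(\nu-\mu-1),$$
and let $N_1(n,\Gamma)=\sum_vN(n,\Gamma,v)$. Only cut vertices of valency $\ge3$ contribute to this sum.

\begin{pro}{\rm [Reduction]}\label{pro:reduce}
For $n\ge2$,
$$H_1(B_n\Gamma)\cong\Z^{\beta_1(\Gamma)+N_1(n,\Gamma)}\oplus Q(\Gamma).$$
\end{pro}

\begin{proof}
Write $K=K(f)$. The quotient $K/S$ vanishes in degrees $0$ and $1$. By Lemma~\ref{lem:koszul} and Theorem~\ref{thm:model}, the homology sequence of the pair reads
\begin{equation}\label{eq:les}
\Lambda^2H\to H_2(K/S)\to H_1(B_n\Gamma)\to H\to0 .
\end{equation}

In degree 2 we have $(K/S)_2=\bigoplus_v\Z[E]_{n-2}\otimes\Lambda^2U_v$. In degree 3, $K/S$ has two kinds of generators. The first kind is $r\otimes u\wedge\xi$, where $\xi\in\Lambda^2U_v$ and $u\in U_w$ with $w\ne v$. Its boundary is $rf(u)\otimes\xi$ modulo $S$. In the summand of $v$, these boundaries identify any two edge variables that share a vertex other than $v$. That is, they replace $\Z[E]$ by $\Z[X_v]$. The second kind is $r\otimes\xi$ with $\xi\in\Lambda^3U_v$, and it has the usual Koszul boundary. Hence
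$$H_2(K/S)=\bigoplus_vK_2(f_v)/\partial K_3(f_v).$$

The summand of $v$ is an extension of the free group $\partial K_2(f_v)$ by $H_2(K(f_v))$. By Lemma~\ref{lem:koszul}, the homology of $K(f_v)$ in degrees $0,1,2$ is $\Z$, $W_v$, $\Lambda^2W_v$. So the summand is $\Lambda^2W_v\oplus\partial K_2(f_v)$, and
\begin{align*}
\rk\partial K_2(f_v)&=\rk K_1(f_v)-\rk K_0(f_v)+1-\rk W_v\\
&=(\nu-1)\binom{n+\mu-2}{n-1}-\binom{n+\mu-1}{n}+1-(\nu-\mu).
\end{align*}
By Pascal's rule this number is $N(n,\Gamma,v)$.

Finally, fix an edge $e$. The first map in \eqref{eq:les} sends $z\wedge z'$ to the class of $e^{n-2}\otimes z\wedge z'$, which equals $\sum_ve^{n-2}\otimes z_v\wedge z'_v$ modulo $S$. So this map is $\rho$ followed by the inclusion of the direct summand $\bigoplus_v\Lambda^2W_v$. Its cokernel is $Q(\Gamma)\oplus\Z^{N_1(n,\Gamma)}$. Since $H$ is free, the proposition follows.
\end{proof}

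\section{First homologies}\label{s:three}

We split $Q(\Gamma)$ along cuts in \S\ref{ss:cuts} and compute it for triconnected graphs in \S\ref{ss:tri}, which yields the formula for $H_1(B_n\Gamma)$. The pure 2-braid group is treated in \S\ref{ss:pure}.

\subsection{Decompositions along cuts}\label{ss:cuts}

A graph is \emph{biconnected} if it has at least two edges and no cut vertex. Cutting $\Gamma$ at all of its cut vertices produces its \emph{blocks}. Each block is a single edge or is biconnected.

\begin{lem}{\rm [Splitting along 1-Cuts]}\label{lem:one}
$Q(\Gamma)\cong\bigoplus_BQ(B)$, where $B$ runs over the blocks of $\Gamma$.
\end{lem}

\begin{proof}
We have $H=\bigoplus_BH_1(B)$ and $W_v=\bigoplus_{B\ni v}W_v(B)$. So $\rho$ is the direct sum of the maps $\rho$ of the blocks and of one mixed term for each pair of blocks $B\ne B'$. If $B$ and $B'$ meet, they do so in a single vertex $v$, and the mixed term is the surjection $H_1(B)\otimes H_1(B')\to W_v(B)\otimes W_v(B')$. Otherwise its target is zero.
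\end{proof}

Now let $\Gamma$ be biconnected. A pair of vertices $\{x,y\}$ is a \emph{2-cut} if the space $\Gamma-\{x,y\}$ has $m\ge2$ components. Let $\Gamma_1,\ldots,\Gamma_m$ be their closures; an edge joining $x$ to $y$ counts as one of them. Each $\Gamma_i$ contains both $x$ and $y$. Adding a new edge from $x$ to $y$ to $\Gamma_i$ gives a biconnected graph $\widehat\Gamma_i$, called a \emph{marked component}.

\begin{lem}{\rm [Splitting along a 2-Cut]}\label{lem:two}
$Q(\Gamma)\cong\Z^{\binom{m-1}2}\oplus\bigoplus_{i=1}^mQ(\widehat\Gamma_i)$.
\end{lem}

\begin{proof}
Let $\Gamma'=\Gamma_1$ and $\Gamma''=\Gamma_2\cup\cdots\cup\Gamma_m$. Choose an oriented circuit $\gamma$ formed by a path from $x$ to $y$ in $\Gamma'$ and a path back in $\Gamma''$. Put $G'=\Gamma'\cup\gamma$ and $G''=\Gamma''\cup\gamma$. Up to subdivision, $G'$ is $\widehat\Gamma_1$, and $G''$ is $\Gamma$ with $\Gamma_1$ replaced by an edge. It is enough to show that $Q(\Gamma)\cong Q(G')\oplus Q(G'')$. For then we can replace $\Gamma_2,\ldots,\Gamma_m$ by edges in turn, arrive at $\Theta_m$, and apply Example~\ref{ex:theta}.

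Using primes for the groups that belong to $\Gamma'$ and $\Gamma''$, we have
$$H=H'\oplus\Z\gamma\oplus H''\qquad\mbox{and}\qquad W_v=W'_v\oplus\Z\gamma_v\oplus W''_v\quad\mbox{for }v=x,y.$$
In each sum, the first two terms make up the corresponding group of $G'$, and the last two make up that of $G''$. Any other vertex $v$ lies in only one of $\Gamma'$ and $\Gamma''$, say in $\Gamma'$. Then $W_v=W_v(G')$, while $G''$ contributes only $\Z\gamma_v$ at $v$. The exterior square of a cyclic group is zero. Therefore $\rho$ is the direct sum of the maps $\rho$ of $G'$ and $G''$ and of the mixed term
\begin{equation}\label{eq:mixed}
H'\otimes H''\to(W'_x\otimes W''_x)\oplus(W'_y\otimes W''_y).
\end{equation}

Since $\Gamma'-\{x,y\}$ is connected, any two edges of $\Gamma'$ at $x$ lie on a circuit of $\Gamma'$ that misses $y$. So every element of $W'_x$ has the form $z_x$ with $z\in H'$ and $z_y=0$. As $H''\to W''_x$ is onto, the image of \eqref{eq:mixed} contains the first summand. By symmetry it contains the second, so \eqref{eq:mixed} is onto.
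\end{proof}

A graph is \emph{triconnected} if it is simple, has at least four vertices, and remains connected when any two vertices are deleted together with their edges. A \emph{marked decomposition} of a biconnected graph repeatedly replaces a piece by its marked components along a 2-cut, until each piece is homeomorphic to a circle or to a triconnected graph. Vertices of valency 2 may be inserted or suppressed at any stage. Such a decomposition exists. Indeed, once vertices of valency 2 are suppressed, a piece that is neither a circle nor triconnected has parallel edges or a pair of vertices that separates two others. Splitting there gives pieces with fewer edges.

For a connected graph $\Gamma$, choose a marked decomposition of each biconnected block. Let $N_2(\Gamma)$ be the sum of the numbers $\binom{m-1}2$ over all the splittings performed. Let $N_3(\Gamma)$ and $N_3'(\Gamma)$ be the numbers of planar and of non-planar triconnected pieces at the end. These are the invariants of \cite[\S3.2]{KP}. Our proofs are valid for every choice, so we do not need the uniqueness of the decomposition.

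\subsection{Triconnected graphs and the formula for $B_n\Gamma$}\label{ss:tri}

Suppose that a linear order is given on each $E(v)$. Take a disc for each vertex and a band for each edge, and attach the bands to each disc counterclockwise in the given order, so as to obtain an oriented surface $\Sigma$ that retracts onto $\Gamma$. If $\Sigma$ has genus zero, then $\Gamma$ is planar and the intersection form $z\cdot z'$ on $H=H_1(\Sigma)$ vanishes. Otherwise this form takes the value 1. For $u,u'\in U_v$, put
$$\lambda_v(u,u')=\sum_{a<b}u(a)u'(b).$$
For $z,z'\in H$ and an edge $e$, the product $z_v(e)z'_v(e)$ is the same at both ends $v$ of $e$. We write it as $z(e)z'(e)$.

\begin{lem}{\rm [Intersection Form]}\label{lem:form}
For $z,z'\in H$,
$$z\cdot z'=\sum_v\lambda_v(z_v,z'_v)+\sum_ez(e)z'(e).$$
\end{lem}

\begin{proof}
In each band, draw $z$ and $z'$ as two disjoint parallel strands with multiplicities. Since $\Sigma$ is oriented, the strand of $z$ precedes that of $z'$ counterclockwise at exactly one end of the band. In the disc of $v$, join the strands of $z'$ to the center by radii. Join the strands of $z$ by arcs that run close to the boundary and avoid the gap between the last band and the first. The radius to the band $b$ has multiplicity $z'_v(b)$. The arc that it crosses has clockwise multiplicity $\sum z_v(a)$, summed over the strands of $z$ that precede this radius. These are the strands with $a<b$ and, at exactly one end of $b$, the strand with $a=b$. Adding up the crossings gives the formula.
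\end{proof}

Define $\omega:\bigoplus_v\Lambda^2W_v\to\Z$ by $\omega(u\wedge u')=\lambda_v(u,u')-\lambda_v(u',u)$ for $u,u'\in W_v$. Lemma~\ref{lem:form} gives $\omega\rho(z\wedge z')=z\cdot z'-z'\cdot z=2\,z\cdot z'$. Hence
\begin{equation}\label{eq:genus}
\omega(\im\rho)=\begin{cases}0&\mbox{if $\Sigma$ has genus zero,}\\ 2\Z&\mbox{otherwise.}\end{cases}
\end{equation}

We use Menger's theorem (see \cite[\S3.3]{Di}) in two forms. In a biconnected graph, two disjoint pairs of vertices are joined by two disjoint paths. In a triconnected graph, any two vertices are joined by three internally disjoint paths.

For distinct edges $o,a,b,c$ at a vertex $v$, say that the pairing $oa|bc$ is \emph{realized} if there are two circuits that meet only at $v$, one containing $o$ and $a$ and the other containing $b$ and $c$. In this case the element $(a-o)\wedge(b-c)$ at $v$ lies in $\im\rho$.

\begin{lem}{\rm [Four Edges]}\label{lem:four}
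Let $o$ be an edge at a vertex $v$ of a triconnected graph. Any three other edges at $v$ can be named $a,b,c$ so that both $oa|bc$ and $oc|ab$ are realized.
\end{lem}

\begin{proof}
Name the edges arbitrarily. The far ends of $o,a,b,c$ are four distinct vertices of the biconnected graph obtained by deleting $v$. In that graph, two disjoint paths join the far ends of $o$ and $b$ to those of $a$ and $c$. So one of $oa|bc$ and $oc|ab$ is realized. The same argument applies to any two of the three pairings, so at most one pairing is not realized. Rename the edges so that the exception, if there is one, is $ob|ac$.
\end{proof}

\begin{lem}{\rm [Triconnected Graph]}\label{lem:tri}
If $\Gamma$ is triconnected, then $Q(\Gamma)$ is $\Z$ when $\Gamma$ is planar and $\Z_2$ when it is not.
\end{lem}

\begin{proof}
Here $W_v=U_v$. For distinct edges $o,a,b$ at $v$, let $[oab]_v\in Q(\Gamma)$ be the class of
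$$(a-o)\wedge(b-o)=o\wedge a+a\wedge b+b\wedge o\ \in\ \Lambda^2U_v .$$
These \emph{star classes} generate $Q(\Gamma)$ and are alternating in $o,a,b$.

If four edges at $v$ are named as in Lemma~\ref{lem:four}, then $(a-o)\wedge(b-c)$ and $(a-b)\wedge(c-o)$ lie in $\im\rho$. This says that
\begin{equation}\label{eq:four}
[oab]_v=[oac]_v=[obc]_v .
\end{equation}
So two star classes at $v$ that have two edges in common agree up to sign, and hence all star classes at $v$ agree up to sign.

Next let $v\ne w$. Take three internally disjoint paths $p_0,p_1,p_2$ from $v$ to $w$, with first edges $o,a,b$ and last edges $o',a',b'$. Let $z=p_1-p_0$ and $z'=p_2-p_0$. At any vertex other than $v$ and $w$, the restrictions of $z$ and $z'$ are equal or one of them is zero. So $\rho(z\wedge z')$ gives the relation
\begin{equation}\label{eq:theta}
[oab]_v+[o'a'b']_w=0 .
\end{equation}
Thus $Q(\Gamma)$ is generated by one element $\sigma$, and every star class is $\pm\sigma$.

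We now order each $E(v)$. Choose any edge $o$ at $v$ and put it first. If $2\sigma\ne0$, order the other edges by declaring that $a<b$ when $[oab]_v=\sigma$. Exactly one of $a<b$ and $b<a$ holds, and by \eqref{eq:four} there is no cyclic triple, so this is a linear order. If $2\sigma=0$, order the other edges arbitrarily. In both cases, the elements $(a-o)\wedge(b-o)$ with $o<a<b$ form a basis of $\Lambda^2U_v$. Each of them has class $\sigma$, and $\omega$ takes the value $1+1-1=1$ on each. So $\omega$ is onto, and the quotient map to $Q(\Gamma)$ is $\xi\mapsto\omega(\xi)\sigma$. It follows that $\ker\omega\subset\im\rho$, and therefore
$$Q(\Gamma)\cong\Z/\omega(\im\rho).$$
If $\Gamma$ is not planar, then $\Sigma$ has positive genus, and $Q(\Gamma)\cong\Z_2$ by \eqref{eq:genus}. If $\Gamma$ is planar, use instead the orders given by a plane embedding. By \eqref{eq:genus}, the resulting $\omega$ maps the cyclic group $Q(\Gamma)$ onto $\Z$. So $Q(\Gamma)\cong\Z$.
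\end{proof}

\begin{thm}{\rm (Ko and Park \cite{KP})}\label{thm:B}
For a finite connected graph $\Gamma$ with at least one edge and for $n\ge2$,
$$H_1(B_n\Gamma)\cong\Z^{N_1(n,\Gamma)+N_2(\Gamma)+N_3(\Gamma)+\beta_1(\Gamma)}\oplus\Z_2^{N_3'(\Gamma)}.$$
\end{thm}

\begin{proof}
Lemmas~\ref{lem:one}, \ref{lem:two} and \ref{lem:tri} give $Q(\Gamma)\cong\Z^{N_2(\Gamma)+N_3(\Gamma)}\oplus\Z_2^{N_3'(\Gamma)}$. Apply Proposition~\ref{pro:reduce}.
\end{proof}

\subsection{The formula for $P_2\Gamma$}\label{ss:pure}

The same three steps (reduction, cuts, triconnected graphs) apply to the pure 2-braid group. Define
$$\widetilde\rho:H\otimes H\to\bigoplus_vW_v\otimes W_v,\qquad\widetilde\rho(z\otimes z')=(z_v\otimes z'_v)_v,\qquad\widetilde Q(\Gamma)=\coker\widetilde\rho .$$
Orient the edges, and define $\delta:\bigoplus_vU_v\otimes U_v\to\Z^E$ as follows. Its $e$-th coordinate is the coefficient of $e\otimes e$ at the initial vertex of $e$ minus that at the terminal vertex. Since $\delta\widetilde\rho=0$, the map $\delta$ is also defined on $\widetilde Q(\Gamma)$.

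\begin{lem}{\rm [Reduction, Ordered Case]}\label{lem:reduceP}
If $\Gamma$ is simple, is not an arc, and has $k$ blocks, then
$$H_1(P_2\Gamma)\oplus\Z^{|E|}\cong\Z^{2\beta_1(\Gamma)+2N_1(2,\Gamma)+k-1}\oplus\widetilde Q(\Gamma).$$
\end{lem}

\begin{proof}
Let $D$ be the union of the closed cells of $\Gamma^2$ that miss the diagonal. Since $\Gamma$ is simple, $D$ is a deformation retract of $C_2\Gamma$ \cite{Ab}. It is connected because $\Gamma$ is not an arc.

Let $A_v$ be the quotient of the cellular chain complex $C_*(\Gamma)$ by the closed cells that miss $v$. This is the complex $\Z^{E(v)}\to\Z v$, and its homology is $U_v$ in degree 1. Consider the projection $C_*(\Gamma^2)\to\bigoplus_vA_v\otimes A_v$. A cell of $\Gamma^2$ survives in one summand for each vertex common to its two factors. So the cells of $D$ never survive, the cells $e\times e$ survive twice, and all other cells survive once. This gives an exact sequence of complexes
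$$0\to C_*(\Gamma^2,D)\to\bigoplus_vA_v\otimes A_v\to\Z^E\to0,$$
with $\Z^E$ in degree 2. The middle complex has homology $\bigoplus_vU_v\otimes U_v$, all in degree 2.

Let $J$ and $M$ be the cokernels of the maps from $H_2(\Gamma^2)=H\otimes H$ to $H_2(\Gamma^2,D)$ and to $\bigoplus_vU_v\otimes U_v$. The pair $(\Gamma^2,D)$ and the sequence above give the exact sequences
\begin{gather*}
0\to J\to H_1(D)\to H\oplus H\to H_1(\Gamma^2,D)\to0,\\
0\to J\to M\to\Z^E\to H_1(\Gamma^2,D)\to0 .
\end{gather*}
Thus each of $H_1(D)$ and $M$ is the direct sum of $J$ and a free group. Comparing ranks, we get $H_1(D)\oplus\Z^{|E|}\cong M\oplus\Z^{2\beta_1(\Gamma)}$.

Since $W_v=\ker f_v$ is a direct summand of $U_v$, the group $M$ is the direct sum of $\widetilde Q(\Gamma)$ and a free group of rank
$$\sum_v\bigl((\nu(v)-1)^2-(\nu(v)-\mu(v))^2\bigr)=\sum_v\bigl(2N(2,\Gamma,v)+\mu(v)-1\bigr).$$
The blocks are joined in a tree, so $\sum_v(\mu(v)-1)=k-1$.
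\end{proof}

Say that a block has \emph{excess} $r$ if its group $\widetilde Q$ is free of rank $|E|-1+r$, where $E$ is its own set of edges. Subdividing an edge of a biconnected graph adds to $\widetilde\rho$ one coordinate that repeats an old one. This adds a summand $\Z$ to $\widetilde Q$ and leaves the excess unchanged. A single edge and a circle have excess 0. As in Example~\ref{ex:theta}, $\widetilde Q(\Theta_m)\cong\Z^{(m-1)^2}$, so $\Theta_m$ has excess $2\binom{m-1}2$.

\begin{lem}{\rm [Splitting along Cuts, Ordered Case]}\label{lem:cutsP}
\begin{itemize}
\item[(1)] $\widetilde Q(\Gamma)\cong\bigoplus_B\widetilde Q(B)$, where $B$ runs over the blocks of $\Gamma$.
\item[(2)] If $\Gamma$ is biconnected and its marked components along a 2-cut have excesses $r_1,\ldots,r_m$, then $\Gamma$ has excess $2\binom{m-1}2+r_1+\cdots+r_m$.
\end{itemize}
\end{lem}

\begin{proof}
The proof of Lemma~\ref{lem:one} gives (1), with one mixed term for each ordered pair of blocks.

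For (2), keep the notation of the proof of Lemma~\ref{lem:two}. It is enough to show that the excess of $\Gamma$ is the sum of those of $G'$ and $G''$. The mixed terms $H'\otimes H''$ and $H''\otimes H'$ map onto their targets as before. The only change is that the terms $\gamma\otimes\gamma$ and $\gamma_v\otimes\gamma_v$, which are common to $G'$ and $G''$, no longer vanish. So $\widetilde Q(\Gamma)$ is obtained from $\widetilde Q(G')\oplus\widetilde Q(G'')$ by identifying the two images of $\widetilde Q(\gamma)$.

If $\gamma$ has $\ell$ edges, then $\widetilde Q(\gamma)=\Z^\ell/\Z(1,\ldots,1)$. The coordinates of $\delta$ at $\ell-1$ of these edges map this group isomorphically onto $\Z^{\ell-1}$. They are also defined on $\widetilde Q(G')$, so $\widetilde Q(\gamma)\to\widetilde Q(G')$ is a split injection. Hence
$$\widetilde Q(\Gamma)\oplus\Z^{\ell-1}\cong\widetilde Q(G')\oplus\widetilde Q(G'').$$
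Since $G'$ and $G''$ together have $|E|+\ell$ edges, the excesses add.
\end{proof}

\begin{lem}{\rm [Triconnected Graph, Ordered Case]}\label{lem:triP}
A triconnected graph has excess 2 if it is planar and excess 1 if it is not.
\end{lem}

\begin{proof}
For distinct edges $o,a,b$ at $v$, let $\langle oab\rangle_v\in\widetilde Q(\Gamma)$ be the class of $(a-o)\otimes(b-o)$. These classes generate $\widetilde Q(\Gamma)$, because $(a-o)\otimes(a-o)$ has class $\langle oab\rangle_v+\langle aob\rangle_v$. The map $u\wedge u'\mapsto u\otimes u'-u'\otimes u$ induces a homomorphism $Q(\Gamma)\to\widetilde Q(\Gamma)$. Let $\widetilde\sigma$ be the image of the generator $\sigma$ from the proof of Lemma~\ref{lem:tri}. Then
\begin{equation}\label{eq:fourP}
\langle oab\rangle_v-\langle oba\rangle_v=\pm\widetilde\sigma\qquad\mbox{and}\qquad\langle oab\rangle_v=\langle oac\rangle_v=\langle obc\rangle_v,
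\end{equation}
where the second relation holds for edges named as in Lemma~\ref{lem:four} and is proved as \eqref{eq:four} was. So, modulo $\widetilde\sigma$, the class $\langle oab\rangle_v$ depends only on $v$ and $o$.

If $o$ joins $v$ to $w$, we may take $p_0=o$ in the derivation of \eqref{eq:theta}. Then $z$ and $z'$ meet only along $o$, and $\widetilde\rho(z\otimes z')$ gives $\langle oab\rangle_v+\langle oa'b'\rangle_w=0$. So $\widetilde Q(\Gamma)/\Z\widetilde\sigma$ is generated by one element for each edge. Since $\delta\langle oab\rangle_v=\pm o$ and $\delta\widetilde\sigma=0$, these elements form a basis, and
$$\widetilde Q(\Gamma)\cong\Z^{|E|}\oplus\Z\widetilde\sigma .$$

The projection $\widetilde Q(\Gamma)\to Q(\Gamma)$ sends $\widetilde\sigma$ to $2\sigma$. If $\Gamma$ is planar, it follows that $\widetilde\sigma$ has infinite order, and the excess is 2.

If $\Gamma$ is not planar, then $2\widetilde\sigma=0$, and we must show that $\widetilde\sigma=0$. Otherwise there is a homomorphism $\psi:\widetilde Q(\Gamma)\to\Z_2$ with $\psi(\widetilde\sigma)=1$. At each vertex $v$, put an edge $o$ first, and declare that $a<b$ when $\psi\langle oab\rangle_v=0$. By \eqref{eq:fourP} this is a linear order. Now $\lambda_v(a-o,b-o)$ is $0$ for $a<b$ and $-1$ for $a>b$. So the bilinear forms $\psi$ and $\lambda_v$ on $U_v$ differ modulo 2 by a form that is diagonal in the basis $\{a-o\}$. Such a form is a sum of terms $u(a)u'(a)$. Since $\psi$ vanishes on $\im\widetilde\rho$, Lemma~\ref{lem:form} yields a set $F$ of edges such that
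$$z\cdot z'\equiv\sum_{e\in F}z(e)z'(e)\pmod 2\qquad\mbox{for all }z,z'\in H .$$
Give a half twist to each band of $\Sigma$ that belongs to $F$. The two strands in such a band must now cross once, so the mod 2 intersection form of the new surface vanishes. This surface therefore has neither handles nor crosscaps, and it embeds in the plane. But it contains $\Gamma$, which is a contradiction.
\end{proof}

\begin{thm}{\rm (Ko and Park \cite{KP})}\label{thm:P}
For a finite connected graph $\Gamma$ that is neither a point nor an arc,
$$H_1(P_2\Gamma)\cong\Z^{2N_1(2,\Gamma)+2N_2(\Gamma)+2N_3(\Gamma)+2\beta_1(\Gamma)+N_3'(\Gamma)-1}.$$
\end{thm}

\begin{proof}
Subdivide $\Gamma$ so that it is simple, and let $k$ be the number of its blocks. By Lemmas~\ref{lem:cutsP} and \ref{lem:triP}, $\widetilde Q(\Gamma)$ is free of rank $|E|-k+2N_2(\Gamma)+2N_3(\Gamma)+N_3'(\Gamma)$. Substitute this into Lemma~\ref{lem:reduceP} and cancel $\Z^{|E|}$.
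\end{proof}

\end{document}
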